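\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Lso}{\mathfrak{so}}
\newcommand{\Lsu}{\mathfrak{su}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Conformally flat metrics]{Invariant conformally flat metrics for semisimple and perfect Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

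\begin{abstract}
We classify, in all dimensions and signatures, the conformally flat pseudo-Riemannian manifolds with a transitive semisimple group of isometries. Those which are not locally symmetric are null orbits of symmetric pairs of rank two. We show that a semisimple Lie group carries a left-invariant conformally flat metric if and only if it has dimension $3$ or $6$. For perfect Lie groups we prove that such a metric is locally symmetric or has nilpotent Ricci operator, with exactly two exceptions up to automorphisms and scaling.
\end{abstract}

\maketitle

\section{Introduction}

Homogeneous conformally flat Riemannian manifolds were classified by Takagi \cite{TAK}, see also \cite{ALK}. All of them are locally symmetric. This is no longer true for indefinite metrics, and their classification is an open problem. It has been studied by Honda and Tsukada in dimension $3$ and in Lorentzian signature \cite{HT1}, \cite{HT2}, and by Calvaruso and Zaeim in dimension $4$ \cite{CAZ}. Bi-invariant metrics are treated in \cite{FSL}. Compact manifolds with a transitive essential conformal action of a semisimple group are conformally flat by \cite{BDZ}.

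We solve the classification problem for semisimple groups, with no restriction on the dimension, the signature or the stabilizer. It includes the question which semisimple Lie groups admit a left-invariant flat conformal structure. For comparison, these groups never admit a left-invariant flat affine structure \cite{HEL}, whereas $SL_m(\R)$ has a left-invariant flat projective structure for every $m$ \cite{AGA}. It turns out that flat conformal structures exist only in dimensions $3$ and $6$.

In section $2$ we translate the problem into one on orthogonal modules. In section $3$ we determine the polynomial invariants of these modules for perfect Lie algebras. For semisimple Lie algebras this leads to compact linear groups of cohomogeneity two, and the classification follows in section $4$. The resulting list of complex groups is not new. Open orbits on complex flag manifolds, quadrics among them, were studied by Kimel'fel'd \cite{KIM}. Bedulli and Gori \cite{BEG} relate open Stein orbits to Lagrangian orbits, and Ma and Ohnita \cite{MAO} derive the compact Lagrangian orbits in quadrics from symmetric spaces of rank two. We give a direct argument, and determine the real metrics and their Ricci spectra.

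In section $5$ we consider left-invariant metrics. Here we also treat perfect groups, for which no compact form is available. We show that a perfect group with a left-invariant conformally flat metric is semisimple, unless the Ricci operator is nilpotent. We do not classify the metrics with nilpotent Ricci operator on non-semisimple groups, nor the homogeneous spaces of arbitrary groups.

\section{Flat conformal structures and orthogonal modules}

All manifolds are connected, of dimension $n\ge 3$. A metric of signature $(r,s)$ is {\it conformally flat} if it is locally conformal to a flat metric. Let $V$ be a real vector space with a symmetric bilinear form $\langle\, ,\rangle$ of signature $(r+1,s+1)$. We write $q(x)=\langle x,x\rangle$, and denote by $C$ the set of non-zero null vectors.

We recall the light cone model. Every hypersurface of $C$ transversal to the null lines is conformally flat. Conversely, by Liouville's theorem a simply connected conformally flat manifold $M$ has a conformal immersion into the quadric of null lines, unique up to $O(V)$, see \cite{KUI}. The metric fixes the scale on these lines. So the immersion lifts to an isometric immersion $M\to C$, which again is unique up to $O(V)$. Its image spans $V$.

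\begin{defi}
A {\it flat triple} $(\Lg,V,v)$ consists of a subalgebra $\Lg\subseteq \Lso(V)$ and a vector $v\in C$ with $\Lg v+\R v=v^{\perp}$. It is called {\it metric} if $v\notin \Lg v$.
\end{defi}

For a metric triple, $\Lg v$ is a non-degenerate subspace of dimension $n$. Hence the orbit of $v$ is a homogeneous conformally flat manifold.

\begin{prop}\label{triple}
Let a Lie group with Lie algebra $\Lg$ act transitively, almost effectively and conformally on a conformally flat manifold $M$. Then there is a flat triple $(\Lg,V,v)$. If the action is isometric, then the triple is metric, and $v$ can be chosen such that $M$ is locally and equivariantly isometric to the orbit of $v$.
\end{prop}

\begin{proof}
We may assume that the group and $M$ are simply connected. By uniqueness, the immersion into the quadric is equivariant for a homomorphism to $PO(V)$. Its differential is injective. The image of a base point has an open orbit, which means $\Lg v+\R v=v^\perp$. If the action is isometric, the lift $M\to C$ is equivariant as well. Then $\Lg v$ has dimension $n$, so that $v\notin \Lg v$.
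\end{proof}

In particular, the left-invariant conformally flat metrics on a Lie group are given by the quadratic forms $X\mapsto q(Xv)$ on its Lie algebra, for metric triples with $\dim (\Lg)=n$.

For a metric triple, let $w$ be the unique null vector in the plane $(\Lg v)^{\perp}$ with $\langle v,w\rangle=1$.

\begin{lem}\label{schouten}
The Schouten operator $A$ of the orbit of $v$ is given by $A(Xv)=Xw$ for $X\in\Lg$. The Ricci operator is $(n-2)A+\tr(A)\id$.
\end{lem}

\begin{proof}
The vector $Xw$ is orthogonal to $v$ and $w$, hence lies in $\Lg v$. If $Xv=0$, then $\langle Xw,Yv\rangle=-\langle w,[X,Y]v\rangle=0$ for all $Y\in \Lg$, so that $Xw=0$. Thus the formula defines an operator $A$ on $\Lg v$. The translates of $v$ and $w$ form a local frame of the normal bundle in $V$. Hence the second fundamental form is $(y,z)\mapsto -\langle y,z\rangle w-\langle Ay,z\rangle v$. The Gauss equation gives
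\begin{equation}\label{gauss}
\langle R(y,z)z,y\rangle=q(y)\langle Az,z\rangle+q(z)\langle Ay,y\rangle-2\langle y,z\rangle\langle Ay,z\rangle .
\end{equation}
This says that $A$ is the Schouten operator. The second claim follows by contraction.
\end{proof}

We give three examples. Let $e=x\partial_y$, $f=y\partial_x$, $h=x\partial_x-y\partial_y$ be the standard basis of $\Lsl_2(\R)$, acting on the space $S^k$ of binary forms of degree $k$. We write $X=\al e+\be f+\ga h$.

\begin{ex}\label{ex3}
The quadratic form $\al^2+2\be\ga$ defines a left-invariant conformally flat Lorentzian metric on $SL_2(\R)$.
\end{ex}

Indeed, on the quartics $\sum \binom{4}{i}a_ix^{4-i}y^i$ we have the invariant form $q=a_0a_4-4a_1a_3+3a_2^2$. The vector $v=x^4+4xy^3$ is null, and $Xv$ has coordinates $(4\ga,\be,2\al,-2\ga,4\be)$. Hence $q(Xv)=12(\al^2+2\be\ga)$. Since this form is non-degenerate, the triple is flat and metric. This metric belongs to the classification in \cite{HT1}.

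\begin{ex}\label{ex6}
The quadratic form $\al^2+2\be\ga+\al\al'+\be\ga'+\ga\be'$ defines a left-invariant conformally flat metric of signature $(3,3)$ on $SL_2(\R)\times SL_2(\R)$.
\end{ex}

Here $V=S^3\otimes S^1$ is the space of pairs $(a,b)$ of cubics. In binomial coordinates we put
\[
q(a,b)=\omega(a,b)=a_0b_3-3a_1b_2+3a_2b_1-a_3b_0 .
\]
An element $X'$ of the second factor acts by $(a,b)\mapsto (\ga' a+\al' b,\be' a-\ga' b)$. For the null vector $v=(x^3+y^3,3xy^2)$, the pair $(X,X')v$ has coordinates
\[
(3\ga+\ga',\,\be,\,\al+\al',\,\ga'-3\ga),\qquad (\be',\,2\al,\,-\ga-\ga',\,3\be+\be').
\]
The value of $q$ on it is $6$ times the given form, which is non-degenerate.

\begin{ex}\label{exnil}
The perfect Lie algebra $\Lsl_2(\R)\ltimes \R^3$ has a conformally flat metric with $A\neq 0$ and $A^2=0$.
\end{ex}

To see this, let $b$ be the polar form of the determinant on $M_2(\R)$. Put $V=M_2(\R)\oplus M_2(\R)$ and $q(x,y)=2b(x,y)$. A pair of traceless matrices acts by $(X,Y)(x,y)=(Xx,Xy+Yx)$. For $v=(1,0)$ we obtain the metric $2b(X,Y)$. We have $w=(0,1)$, and so $A(X,Y)=(0,X)$.

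\section{Triples $(\Lg,V,v)$ with perfect $\Lg$}

In this section $(\Lg,V,v)$ is a metric triple with $[\Lg,\Lg]=\Lg$. Perfect linear Lie algebras are algebraic. So there is a connected algebraic group $G\subseteq SO(V_\C)$ with Lie algebra $\Lg_\C$, and it has no non-trivial characters. Let $N\subseteq V_\C$ be the complex null cone. Since $\dim (V)\ge 5$, the ring $\C[N]$ is factorial by the Klein--Nagata theorem. Its units are constant.

\begin{lem}\label{inv}
We have $\C[V_\C]^G=\C[q,F]$ for a homogeneous polynomial $F$ of degree $d\ge 1$ with $F(v)\neq 0$. The maximal dimension of a $G$-orbit in $V_\C$ is $n$.
\end{lem}

\begin{proof}
The set $\C^{\times}Gv$ is dense in $N$, and the $G$-orbits in it have codimension one in $N$. By Rosenlicht's theorem \cite{POV} there is a non-constant invariant rational function on $N$. The connected group $G$ fixes each prime factor of its numerator and denominator up to a character. Hence these primes are invariant. Passing to homogeneous components and their prime factors, we obtain a homogeneous invariant prime $F_0\in \C[N]$, say of degree $d$.

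If $P\in\C[N]$ is a homogeneous invariant of degree $k$, then $P^d/F_0^k$ is constant on $\C^\times Gv$. So $P$ is a scalar multiple of a power of $F_0$. This shows $\C[N]^G=\C[F_0]$. By density we also have $F_0(v)\neq 0$. Let $F$ be the unique harmonic polynomial restricting to $F_0$. It is invariant. Given any homogeneous invariant on $V_\C$, we may subtract a multiple of a power of $F$ and divide by $q$. The first claim follows by induction on the degree.

The polynomials $q$ and $F$ are algebraically independent, because $F$ does not vanish on $N$. Hence all orbits have codimension at least $2$. For the orbit of $v$ equality holds.
\end{proof}

Denote by $\nabla F$ the gradient of $F$ with respect to $\langle\, ,\rangle$.

\begin{lem}\label{eik}
We can choose $F$ such that $q(\nabla F)=0$ or $q(\nabla F)=d^2q^{d-1}$.
\end{lem}

\begin{proof}
The polynomial $q(\nabla F)$ is an invariant of degree $2d-2$. Hence it equals $aq^{d-1}+bq^{d/2-1}F$, where $b=0$ for odd $d$. For even $d$, replacing $F$ by $F+tq^{d/2}$ replaces $b$ by $b+2td^2$. So we may assume $b=0$. If $a\neq 0$ we rescale $F$.
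\end{proof}

The first case is handled by a classical argument of Gordan and Noether \cite{GON}.

\begin{prop}\label{nil}
If $q(\nabla F)=0$, then the Ricci operator of the orbit of $v$ is nilpotent.
\end{prop}

\begin{proof}
Let $H(x)$ be the derivative of $\nabla F$ at $x$. Differentiating the assumption gives $H\,\nabla F=0$. So $\nabla F$ is constant along its integral curves, i.e., $\nabla F(x+t\nabla F(x))=\nabla F(x)$. Therefore the maps $x\mapsto x\pm t\nabla F(x)$ are inverse to each other. It follows that $\det(\id+tH(x))$ is a unit in the ring of polynomials in $t$ and $x$. Hence it equals $1$, and $H(v)$ is nilpotent.

The null vector $\nabla F(v)$ is orthogonal to $\Lg v$, and $\langle \nabla F(v),v\rangle=c$ with $c=d\cdot F(v)\neq 0$. Hence $w=\nabla F(v)/c$. Since $\nabla F$ is equivariant we obtain $Xw=H(v)Xv/c$. By Lemma \ref{schouten}, $A$ is a restriction of $H(v)/c$. So $A$ is nilpotent, and the Ricci operator equals $(n-2)A$.
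\end{proof}

For the second case we adapt M\"unzner's decomposition of the sphere into two tubes \cite{MUE} to the complex quadric $Q=\{x\in V_\C\mid q(x)=1\}$.

\begin{prop}\label{top}
Suppose that $q(\nabla F)=d^2q^{d-1}$, and let $-1<c<1$. Then $M_c=Q\cap F^{-1}(c)$ is smooth of dimension $n$, and $H^n(M_c,\C)\neq 0$.
\end{prop}

\begin{proof}
The gradient of $F_{\mid Q}$ is $d\cdot\xi$, where $\xi(x)=\nabla F(x)/d-F(x)x$. We have $q(\xi)=1-F^2$, so that $M_c$ is smooth. Near a point with $F\neq\pm1$ write $F=\cos (d\theta)$. Then $\nu=\xi/\sin (d\theta)$ is the gradient of $-\theta$, and $q(\nu)=1$. Hence the integral curves of $\nu$ are geodesics of $Q$. This gives
\begin{equation}\label{geo}
F(\cos (z)\,x+\sin (z)\,\nu(x))=\cos (d(\theta(x)-z))
\end{equation}
for small $z$, and then for all $z\in\C$.

Let $Q_{\pm}$ be the open set of all $x\in Q$ with $\pm F(x)\notin (-\infty,-1]$. These two sets cover $Q$. On $Q_+\cap Q_-$ there is a unique choice of $\theta$ in the strip $0<{\rm Re}(d\theta)<\pi$. By \eqref{geo}, moving along the geodesics identifies $Q_+\cap Q_-$ with the product of $M_c$ and this strip.

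On $Q_+$ we may take $|{\rm Re}(d\theta)|<\pi$, which determines $\theta$ up to sign. For $0\le t\le 1$ put
\[
h_t(x)=\cos(t\theta)\,x+\frac{\sin (t\theta)}{\sin (d\theta)}\,\xi(x).
\]
Both coefficients are even holomorphic functions of $\theta$ on this strip. So $h_t(x)$ is well defined and continuous on $[0,1]\times Q_+$. By \eqref{geo} and continuity we have $h_t(x)\in Q$ and $F(h_t(x))=\cos (d(1-t)\theta)$. Thus $h_t$ is a homotopy in $Q_+$ from the identity to a map with values in $Q\cap F^{-1}(1)$. This is an affine variety of dimension $n$, which has no cohomology above degree $n$. Hence $H^{n+1}(Q_+,\C)=0$. Replacing $F$ by $-F$ we obtain $H^{n+1}(Q_-,\C)=0$.

By the Mayer--Vietoris sequence $H^n(M_c,\C)$ maps onto $H^{n+1}(Q,\C)$. This group is non-zero, because $Q$ is homotopy equivalent to $S^{n+1}$.
\end{proof}

\section{Triples $(\Lg,V,v)$ with semisimple $\Lg$}

Now let $(\Lg,V,v)$ be a flat triple with semisimple $\Lg$, and let $U$ be a maximal compact subgroup of the corresponding complex group $G$. It lies in a maximal compact subgroup of $SO(V_\C)$. So it preserves a real form $V_0$ of $V_\C$ on which $q$ is positive definite. Since $V_0$ is Zariski dense, the cohomogeneity of $U$ on $V_0$ equals the minimal codimension of a $G$-orbit in $V_\C$. We first settle the triples which are not metric.

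\begin{prop}
If the triple is not metric, then $U$ is one of the groups $SO(m)$, $SU(m)$, $Sp(m)$, $Sp(m)Sp(1)$, $G_2$, $Spin(7)$, $Spin(9)$, acting transitively on the unit sphere of $V_0$.
\end{prop}

\begin{proof}
We have $\Lg v=v^\perp$, so that the cohomogeneity is $1$. The claim follows from the Montgomery--Samelson--Borel list of groups acting transitively on spheres, see \cite[7.13]{BES}.
\end{proof}

For a metric triple the cohomogeneity is $2$ by Lemma \ref{inv}. We use the following result from \cite{HSL}, \cite{DAD}, \cite{ESH}.

\begin{thm}[Hsiang--Lawson, Dadok, Eschenburg--Heintze]\label{polar}
Let $U\subseteq SO(V_0)$ be compact and connected, of cohomogeneity $2$. Let $K$ be the largest connected subgroup of $SO(V_0)$ with the same orbits. Then either $K=SO(a)\times SO(b)$ with $a\ge b\ge 1$ and $a+b=\dim (V_0)$, or $K$ is the connected linear isotropy group of an irreducible compact symmetric space of rank $2$. In the second case $U=K$, or $U$ is one of
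\[
SO(2)\times G_2,\quad SO(2)\times Spin(7),\quad SU(m)\times SU(2)\ (m\ge 3),\quad SU(5),\quad Spin(10),
\]
up to a finite kernel. The last three do have the same orbits as the isotropy groups of $SU(m+2)/S(U(m)U(2))$, $SO(10)/U(5)$ and $E_6/Spin(10)U(1)$, respectively.
\end{thm}

For semisimple $U$ this excludes the real Grassmannians and leaves the following irreducible spaces. Here $n+2$ is the dimension of the space, and $g$ is the number of lines spanned by restricted roots. The multiplicities of proportional roots are added.
\[
\begin{array}{l|c|c|c|c}
\text{symmetric space} & n & g & \text{multiplicities} & \dim (U)\\ \hline
SU(3)/SO(3) & 3 & 3 & 1 & 3\\
SU(3) & 6 & 3 & 2 & 8\\
SU(6)/Sp(3) & 12 & 3 & 4 & 21\\
E_6/F_4 & 24 & 3 & 8 & 52\\
SO(5) & 8 & 4 & 2 & 10\\
SU(m+2)/S(U(m)U(2)),\ m\ge 3 & 4m-2 & 4 & 2,\,2m-3 & m^2+2\\
Sp(m+2)/Sp(m)Sp(2),\ m\ge 2 & 8m-2 & 4 & 4,\,4m-5 & 2m^2+m+10\\
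SO(10)/U(5) & 18 & 4 & 4,\,5 & 24\\
E_6/Spin(10)U(1) & 30 & 4 & 6,\,9 & 45\\
G_2/SO(4) & 6 & 6 & 1 & 6\\
G_2 & 12 & 6 & 2 & 14
\end{array}
\]

\begin{defi}
Let $\Ll=\Lk\oplus V$ be a real symmetric pair whose complexification is that of a space in the table. Equip $V$ with a non-zero multiple of the Killing form, and suppose that this form is indefinite. If $(\Lk,V,v)$ is a flat triple, we call the $\Lk$-orbit of $v$ a {\it null orbit} of the pair.
\end{defi}

\begin{prop}\label{model}
Every such pair has null orbits. They are conformally flat and homogeneous under the semisimple Lie algebra $[\Lk,\Lk]$. Their Schouten operator is diagonalizable over $\C$. Its eigenvalues are the vertices of a regular $g$-gon with center $0$, with the multiplicities given in the table. Null orbits are not locally symmetric.
\end{prop}

\begin{proof}
Let $\La$ be a Cartan subspace for the compact form, with orthonormal basis $e_1,e_2$. Put $v_0=e_1+ie_2$. The roots are real on $\La$, so none of them vanishes on $v_0$. Hence $\Lk_\C v_0=\La_\C^\perp$, and the line $\C v_0$ has an open orbit in the complex projective quadric. There is only one open orbit. It contains real points, since these are Zariski dense. So flat triples $(\Lk,V,v)$ exist, and in each of them $v$ is conjugate to $cv_0$ for some $c\in\C^\times$. In particular they are metric.

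By Theorem \ref{polar}, $\Lk_\C$ is the sum of $[\Lk_\C,\Lk_\C]$ and the centralizer of $\La$. This gives $[\Lk,\Lk]v=\Lk v$ at every point of the orbit, and hence the homogeneity.

For $v=cv_0$ we have $w=(e_1-ie_2)/(2c)$. Let $\lambda$ be a restricted root and $y$ be a vector in the corresponding summand of $\La^\perp$. There is an $X\in\Lk_\C$ with $Xa=\lambda(a)y$ for all $a\in \La_\C$. By Lemma \ref{schouten} we obtain
\[
Ay=\frac{\lambda(w)}{\lambda(v)}\,y=\frac{e^{-2i\varphi}}{2c^2}\,y,
\]
where $\varphi$ is the angle from $e_1$ to $\lambda$. Consecutive root lines form the angle $\pi/g$. This proves the claim on the spectrum.

If $A$ were parallel, then so would be its complex eigenspaces, and the mixed curvatures would vanish. By \eqref{gauss} any two distinct eigenvalues would have sum zero. This is impossible for $g\ge 3$.
\end{proof}

\begin{thm}\label{class}
Let $M$ be a conformally flat pseudo-Riemannian manifold of dimension $n\ge 3$ with a transitive semisimple group of isometries. Then $M$ is locally isometric to one of the following spaces.
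\begin{itemize}
\item[(a)] A space of constant curvature $\kappa\neq 0$.
\item[(b)] A product of two spaces of dimension at least $2$, of constant curvatures $\kappa$ and $-\kappa$, where $\kappa\neq 0$.
\item[(c)] A complex sphere $\{z\in\C^{m+1}\mid \sum z_j^2=i\kappa\}$ with $m\ge 2$, $\kappa\in\R^\times$, and the metric ${\rm Re}\sum dz_j^2$.
\item[(d)] A null orbit.
\end{itemize}
Conversely, all these spaces are conformally flat, and locally isometric to homogeneous spaces of semisimple groups. The spaces {\rm (a), (b), (c)} are locally symmetric.
\end{thm}

\begin{proof}
By Proposition \ref{triple} we may replace $M$ by the orbit of $v$, for a metric triple with semisimple $\Lg$. Let $K$ be as in Theorem \ref{polar}. Invariant polynomials separate the orbits of a compact group. Hence the complexified Lie algebra $\Lk_\C$ of $K$ consists of all elements of $\Lso(V_\C)$ which annihilate $\C[V_\C]^G$. This description is stable under the complex conjugation $\sigma$ with respect to $V$. So $\Lk=\Lk_\C\cap\Lso(V)$ is a real form of $\Lk_\C$, and it contains $\Lg$. Its orbits have dimension at most $n$. Therefore $\Lk v=\Lg v$, and $M$ is open in the $\Lk$-orbit of $v$. \\[0.2cm]
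{\it Case 1:} Let $K=SO(a)\times SO(b)$. Here $b\neq 2$, because $U$ is semisimple and cannot map onto $SO(2)$. Write $V_\C=V_1\oplus V_2$ and $q=q_1+q_2$ accordingly. The quadratic invariants are spanned by $q_1$ and $q_2$, and the multiples of these two are the only degenerate ones. So $\sigma$ preserves or interchanges $V_1$ and $V_2$. The invariant $q_1$ does not vanish identically on $N$. Hence $c=q_1(v)\neq 0$, and $M$ is open in
\[
\{x\in V\mid q_1(x)=c,\ q_2(x)=-c\}.
\]
If $\sigma$ preserves $V_1$ and $V_2$, we obtain (a) for $b=1$ and (b) for $b\ge 3$. Otherwise the projection to $V_1$ identifies $V$ with $V_1$, and $q$ with $2\,{\rm Re}(q_1)$. Then $c$ is imaginary, and we obtain (c). \\[0.2cm]
{\it Case 2:} Let $K$ be irreducible. Then its symmetric space occurs in the table. Consider the space $\mathcal R$ of $\Lk_\C$-equivariant maps $\Lambda^2V_\C\to\Lk_\C$ satisfying the first Bianchi identity. An element which is real on $V_0$ is the curvature tensor of a Riemannian symmetric space. Its Ricci tensor is a multiple of $q$, and a Ricci-flat Riemannian symmetric space is flat. Hence $\dim(\mathcal R)=1$. Since $\mathcal R$ is stable under $\sigma$, it is spanned by an element which is real on $V$. This element, together with the action of $\Lk$, defines a Lie bracket on $\Lk\oplus V$. The resulting symmetric pair has the required complexification. Its Killing form on $V$ is proportional to $q$, because $K$ is irreducible on $V_0$. We obtain (d). \\[0.2cm]
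For the converse, the spaces (a), (b), (c) are the level sets in Case 1. They are hypersurfaces of $C$ transversal to the null lines, and their components are symmetric spaces of semisimple orthogonal groups, or products of two such spaces. For (d) we use Proposition \ref{model}.
\end{proof}

\begin{cor}
Let $M$ be as in Theorem \ref{class}, and suppose that it is not locally symmetric. Then its scalar curvature is zero, and its Ricci operator has exactly $3$, $4$ or $6$ distinct eigenvalues. If $M$ is Lorentzian, then $n=3$.
\end{cor}

\begin{proof}
The first two claims follow from Proposition \ref{model} and Lemma \ref{schouten}. A self-adjoint operator on a Lorentzian vector space has at most two non-real eigenvalues, counted with multiplicity. At most two vertices of the $g$-gon are real. This leaves only the first row of the table.
\end{proof}

\section{Left-invariant conformally flat metrics}

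We now apply these results to metric triples with $\dim(\Lg)=n$.

\begin{thm}\label{ss}
A non-trivial connected semisimple Lie group admits a left-invariant conformally flat pseudo-Riemannian metric if and only if it has dimension $3$ or $6$. If such a metric is not locally symmetric, then up to a Lie algebra isomorphism and a non-zero factor it is the metric of Example \ref{ex3} or Example \ref{ex6}. These two metrics are not locally symmetric.
\end{thm}

\begin{proof}
In dimension $3$ the Killing form has constant curvature, which is the same for $\Lsu(2)$ and $\Lsl_2(\R)$. On a sum of two such algebras, the difference $B_1-B_2$ of the Killing forms is a metric of type (b). On $\Lsl_2(\C)$ we take the imaginary part of the complex Killing form. Its complexification is a multiple of $B_1-B_2$, so that its Weyl tensor vanishes. This proves the existence.

Conversely, let $(\Lg,V,v)$ be a metric triple with $\Lg$ semisimple of dimension $n$. Then $\dim (U)=n$, and $U$ is a finite cover of its principal orbit in $V_0$.

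Suppose that $K=SO(a)\times SO(b)$. Then the metric is locally symmetric. The principal orbit is a sphere or a product of two spheres, each of dimension at least $2$. It is simply connected, hence diffeomorphic to $U$. The rational cohomology of $U$ has dimension $2^{\ell}$, where $\ell$ is the rank. So $\ell\le 2$. Since $H^3(U,\R)\neq 0$, one of the spheres is $S^3$. Hence $U$ maps non-trivially to $SO(4)$, and has a simple factor of dimension $3$. It follows that $n=3$ or $n=6$.

Suppose that $K$ is irreducible. Then the metric is not locally symmetric. In the table, $\dim (U)=n$ holds only for $SU(3)/SO(3)$ and $G_2/SO(4)$. The complex modules are $S^4$ for $\Lsl_2(\C)$, and $S^3\otimes S^1$ for $\Lsl_2(\C)\oplus\Lsl_2(\C)$. Their invariant quadratic forms are unique up to a factor. For compact $\Lg$ the form on $V$ would be definite. The second module has no real form for the real Lie algebra $\Lsl_2(\C)$, since conjugation interchanges the factors. It has none for $\Lsu(2)\oplus\Lsl_2(\R)$, for which it is quaternionic. So $\Lg$ is split, and $V$ is the module of Example \ref{ex3} or \ref{ex6}. It remains to prove that $v$ is unique, up to linear maps which normalize $\Lg$ and rescale $q$.

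Let $v\in S^4$ be a null vector such that $\R v$ has zero stabilizer in $\Lsl_2(\R)$. Then $\C v$ lies in the open orbit of the complex quadric, and so $v$ has distinct roots, like $x^4+4xy^3$. The discriminant of $v$ is a positive multiple of $q(v)^3-27J(v)^2$, where $J$ is the cubic invariant. Hence it is negative, and $v$ has a real root. Using $GL_2(\R)$ we may assume $a_4=0$ and $a_3\neq 0$. After a substitution $y\mapsto y+tx$ we also have $a_2=0$. Now $q(v)=0$ gives $a_1=0$, and $a_0\neq0$ because the roots are distinct. Rescaling $y$ and $v$ we obtain $x^4+4xy^3$.

Finally let $v=(a,b)\in S^3\otimes S^1$. No non-zero element of $\Lg$ preserves $\R v$. So $a$ and $b$ are linearly independent, and they span a Lagrangian plane $P$ for $\omega$. If $X\in\Lsl_2(\R)$ preserves $P$, then $(X,X')$ preserves $\R v$ for a suitable $X'$. Hence $X=0$. Under the decomposition $\Lambda^2S^3=S^4\oplus\R$, the Pl\"ucker map identifies the Lagrangian planes with the null lines in $S^4$. By the previous step, $P$ is unique up to $GL_2(\R)$. Its basis $(a,b)$ is unique up to the second copy of $GL_2(\R)$.
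\end{proof}

\begin{cor}
Up to local isomorphism, the simple Lie groups with a left-invariant flat conformal structure of some signature are $SU(2)$, $SL_2(\R)$ and $SL_2(\C)$.
\end{cor}

By Example \ref{exnil} there are also perfect groups with left-invariant conformally flat metrics which are not semisimple. The next result restricts their curvature.

\begin{thm}\label{perfect}
Suppose that a Lie group with perfect Lie algebra $\Lg$ has a left-invariant conformally flat metric whose Ricci operator is not nilpotent. Then $\Lg$ is semisimple.
\end{thm}

\begin{proof}
Let $(\Lg,V,v)$ be the associated metric triple, and let $G$ be as in section $3$. By Lemma \ref{eik} and Proposition \ref{nil} we may assume $q(\nabla F)=d^2q^{d-1}$. Choose a basis $X_1,\ldots,X_n$ of $\Lg$ and put
\[
D(x)=\det\bigl(x,\nabla F(x),X_1x,\ldots,X_nx\bigr).
\]
This homogeneous polynomial is $G$-invariant, because $G$ has no non-trivial characters. The vectors $v,X_1v,\ldots,X_nv$ form a basis of $v^\perp$, and $\langle\nabla F(v),v\rangle\neq 0$. Hence $D(v)\neq 0$. By Lemma \ref{inv} the restriction of $D$ to $Q$ is a non-zero polynomial in $F$. Choose $c\in(-1,1)$ which is not one of its roots. Then every $G$-orbit in $M_c$ has dimension $n$, so it is open. Hence each component of $M_c$ is the quotient of $G$ by a finite subgroup.

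By Proposition \ref{top} one of these components has non-zero cohomology in degree $n$. The complex cohomology of a finite quotient injects into that of $G$, so that $H^n(G,\C)\neq 0$. Now $G$ is homotopy equivalent to a maximal compact subgroup. The real dimension of this subgroup is $n-\dim (R)$, where $R$ is the unipotent radical of $G$. Therefore $R$ is trivial. So $\Lg$ is reductive and perfect, i.e., semisimple.
\end{proof}

Theorems \ref{ss} and \ref{perfect} together give the following result.

\begin{cor}
For a left-invariant conformally flat pseudo-Riemannian metric on a Lie group with perfect Lie algebra $\Lg$, one of the following cases occurs.
\begin{itemize}
\item[(a)] The Ricci operator is nilpotent, and $\Lg$ is not semisimple.
\item[(b)] The metric is locally symmetric, and $\Lg$ is semisimple of dimension $3$ or $6$.
\item[(c)] Up to an isomorphism and a non-zero factor, the metric is that of Example \ref{ex3} or Example \ref{ex6}.
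\end{itemize}
\end{cor}

\end{document}
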